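\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\nn}{\nonumber}
\newcommand{\U}{{\cal U}}
\newcommand{\I}{{\cal I}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\BGL}[1]{\ensuremath{{\rm BGL}_{#1}}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title{The optimal BGL truncation order and the precision limit for $|V_{cb}|$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uncertainty of $|V_{cb}|$ from $B\to D^*\ell\nu$ depends on how many BGL
coefficients are fitted. We determine the optimal number, and the best
precision available to any method, in the large-sample limit of an experiment
limited by counting statistics. For luminosity $L$ and lattice input at zero
recoil, we prove that the smallest error compatible with analyticity and
unitarity is $C(\ln L)^{3/2}/\sqrt L$, and we find $C$ in closed form. A BGL
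fit with about $(\ln L)/8.5$ coefficients per form factor has correct coverage,
and its error exceeds this limit by $1.1\%$. A modified fit and a weighted
event count both attain the limit. Rules that keep a smaller fraction of
$\ln L$ undercover, and so does the nested hypothesis test. Lattice input at
nonzero recoil lowers the power of the logarithm from $3/2$ to $1/2$, again
with a sharp constant.
\end{abstract}

\maketitle

\section{Introduction}

The unfolded $B\to D^*\ell\nu$ distributions released by
Belle~\cite{Belle17} showed that the extracted $|V_{cb}|$ depends on the form
factor parametrization~\cite{BGS,GK}. Even within the Boyd--Grinstein--Lebed
(BGL) expansion~\cite{BGL}, one must decide where to cut three power series.
Bernlochner, Ligeti and Robinson~\cite{BLR} proposed to decide by nested
hypothesis tests. They selected six parameters, obtained
$|V_{cb}|=(41.7\pm1.8)\times10^{-3}$, and saw no bias or undercoverage in two
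toy ensembles. A version of their test was adopted by Belle~II~\cite{BelleII}.

Several alternatives followed. Gambino, Jung and Schacht~\cite{GJS} argued that
poorly constrained coefficients must be kept, and added terms under the
unitarity constraints until the fit stabilized. Information criteria were used
in Refs.~\cite{SGM,PB,BIC}. In the toys of Persson and Bernlochner~\cite{PB},
both the nested test and the Akaike criterion undercovered, while model
averaging did not. The dispersive matrix~\cite{MSV} and Bayesian fits regulated
by unitarity~\cite{FJT,BHJ} remove the dependence on the truncation. To our
knowledge, none of these methods has been proved optimal, and the smallest
error that a valid method can quote has not been determined.

This paper determines that error for an ideal counting experiment. Let $L$ be
the number of $B$ mesons produced, and let the expected spectrum near zero
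recoil be $\nu\sqrt{w-1}\,\dd w$, so that $\nu\propto L$. If ${\cal F}(1)$ is
known, the optimal error as $L\to\infty$ is
\begin{equation}\label{main}
\frac{\sigma_*}{|V_{cb}|}
=\sqrt{\frac{2}{3\pi\nu}}\,
 \bigg[\frac{\ln L}{4\sqrt{2\zeta}\,K'}\bigg]^{3/2}
\simeq 0.034\,\frac{(\ln L)^{3/2}}{\sqrt\nu}\,.
\end{equation}
Here $\zeta\simeq0.0561$ is the largest physical value of $z$, and $K$ and
$K'\simeq4.269$ are the complete elliptic integrals of moduli $\zeta$ and
$\sqrt{1-\zeta^2}$. We prove that no estimator improves on $\sigma_*$, and we
construct two that attain it. For an ordinary BGL fit with $n$ coefficients
per form factor, the smallest order with correct coverage satisfies
\begin{equation}\label{window}
\frac{1}{8.54}-o(1)\le\frac{n}{\ln L}\le\frac{1}{8.47}+o(1)\,.
\end{equation}
Each series thus needs one more term whenever the luminosity grows by a factor
of about $5000$.

Our tools are classical. Bounds from a least favorable one-parameter family
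are standard~\cite{Donoho}, as is the fact that data-driven model choice can
invalidate confidence intervals~\cite{Low,LP,AK}. Logarithmic rates for
estimating analytic functions are known on the line~\cite{GL} and for functions
analytic in an ellipse~\cite{AL}. The map onto an ellipse was brought to
amplitude analysis by Cutkosky and Deo and by Ciulli~\cite{CDC}. What is new is
the matching of lower and upper bounds, including the constant, for the
nonlinear problem with three form factors constrained by unitarity.

\section{Formalism and notation}
\label{sec:form}

\subsection{The decay rate}

We write $V=|V_{cb}|$ and $r=m_{D^*}/m_B$, and neglect the lepton mass. The
conformal variable is defined by $w-1=8z/(1-z)^2$. The physical region is
$0\le z\le\zeta=(1-\sqrt r)^2/(1+\sqrt r)^2$. With the Blaschke factors and
outer functions of Ref.~\cite{GK}, the three BGL series are
\begin{equation}
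a=P_g\phi_g\,g\,,\quad b=P_f\phi_f\,f\,,\quad
c=P_f\phi_{{\cal F}_1}{\cal F}_1\,.
\end{equation}
Their coefficients are real. With $\|a\|^2=\sum a_l^2$, unitarity requires
\begin{equation}\label{unit}
u^2\equiv\max\big\{\|a\|^2,\ \|b\|^2+\|c\|^2\big\}\le1\,.
\end{equation}
The value of ${\cal F}(1)$ fixes $b_0>0$, and kinematics gives
$c_0=\sqrt{\zeta/2}\,b_0$. Let $\U$ be the set of points $\theta=(V,a,b,c)$
that obey these conditions. Let $\U_+$ be the subset on which
$a,b,c>\epsilon$ in the physical region, for a fixed small $\epsilon>0$.
Uniform statements refer to $V$ in a compact subset of $(0,\infty)$. The symbol
$\lesssim$ hides constants independent of $L$, $n$ and $\theta$.

As in Ref.~\cite{BLR}, \BGL{n_an_bn_c} is the fit with $n_a$, $n_b$ and $n_c$
free coefficients, not counting $c_0$. We call \BGL{n,n,n-1} the fit of order
$n$. It has $N=3n-1$ parameters.

The helicity amplitudes are $H_0={\cal F}_1/\sqrt{q^2}$ and
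$H_\pm=f\mp m_Bm_{D^*}\sqrt{w^2-1}\,g$. The rate~\cite{GK} is a constant times
$V^2q^2\sqrt{w^2-1}\,|{\cal M}|^2$, where
\begin{align}\label{amp}
{\cal M}={}&(1-\cos\theta_\ell)\sin\theta_v\,e^{i\chi}H_+
 -2\sin\theta_\ell\cos\theta_v\,H_0\nn\\
&-(1+\cos\theta_\ell)\sin\theta_v\,e^{-i\chi}H_-\,.
\end{align}
Inserting $q^2=m_B^2(1+\sqrt r)^4(\zeta-z)(1-\zeta z)/(1-z)^2$ and the outer
functions gives
\begin{align}
2q^2\phi_{{\cal F}_1}^2/\phi_f^2&=\beta(z)\equiv\frac{\zeta-z}{1-\zeta z}\,,\nn\\
m_B^2m_{D^*}^2(w^2-1)\,\phi_f^2/\phi_g^2&=\gamma z\,,
\end{align}
where $\gamma\simeq1.72$ is the ratio of the vector and axial susceptibilities.
Up to a known common factor and a rotation of the $\pm$ components, the
amplitudes times $V$ therefore form the vector
\begin{equation}\label{h}
h=V\big(P_g\,c,\ \sqrt\beta\,P_g\,b,\ \sqrt{\gamma z\beta}\,P_f\,a\big)\,.
\end{equation}
The angular integral of the rate is proportional to $|h|^2=V^2S$, with
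\begin{equation}\label{S}
S=P_g^2\,(c^2+\beta b^2)+\gamma z\beta P_f^2a^2\,.
\end{equation}
This function is analytic in the unit disk. Since $P_g$, $P_f$, $\beta$ and $z$
have unit modulus on the circle, Eq.~\eqref{unit} bounds the mean of $|S|$
there:
\begin{equation}\label{H1}
\|S\|_1\le1+\gamma\,,\qquad S(0)=\tfrac32\,\zeta\,P_g(0)^2\,b_0^2\,.
\end{equation}

\subsection{Two expansion variables}

Besides $z/\zeta$ we use the variable $s$ defined by
\begin{equation}\label{map}
z=\zeta\sn^2(K\psi/\pi)\,,\qquad s=\sin^2(\psi/2)\,,
\end{equation}
where $\sn$ has modulus $\zeta$. Put $\rho_s=\exp(\pi K'/2K)$. In the strip
$|{\rm Im}\,\psi|\le\ln\rho_s$, the function $z(\psi)$ is analytic, even and
$2\pi$-periodic. Hence it is an analytic function of $s$ in an ellipse with
foci $0$ and $1$. It has one simple zero there, and $|z|=1$ on the boundary,
because $|\sn v|^2=1/\zeta$ for ${\rm Im}\,v=K'/2$. By the argument principle,
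$s(z)$ maps the disk conformally onto this ellipse.

We let $x\in[0,1]$ stand for either $z/\zeta$ or $s$. The corresponding
constants $\rho$ and $\Delta=\dd w/\dd x|_{x=0}$ are listed in
Table~\ref{tab}.

\begin{table}[t]
\begin{tabular}{c|cc}
\hline\hline
$x$ & $\rho$ & $\Delta$\\ \hline
$z/\zeta$ & $\rho_z=(1+\sqrt{1-\zeta})^2/\zeta\simeq69.28$ & $8\zeta$\\
$s$ & $\rho_s=\exp(\pi K'/2K)\simeq71.24$ & $8\zeta\,(2K/\pi)^2$\\
\hline\hline
\end{tabular}
\caption{Convergence factor and threshold Jacobian of the two expansion
variables. Numerically, $2K/\pi\simeq1.0008$.}
\label{tab}
\end{table}

Let $F$ be analytic in the disk, and expand it as $F=\sum F_l\cos l\psi$. Each
$\cos l\psi$ is a polynomial of degree $l$ in $s$. We have
\begin{equation}\label{jac}
\frac{\dd\psi}{\dd z}=\frac{\pi}{2K\sqrt{z(\zeta-z)(1-\zeta z)}}\,,
\end{equation}
whose modulus is at most $1/(1-\zeta)$ on the unit circle. Shifting the Fourier
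integral to the edge of the strip gives
\begin{equation}\label{cheb}
|F_l|\le\frac{2\,\|F\|_1}{1-\zeta}\,\rho_s^{-l}\,.
\end{equation}
For $x=z/\zeta$, the ellipse with foci $z=0,\zeta$ and parameter $\rho_z$ lies
in the closed disk. On the smaller ellipse with parameter $\rho_ze^{-1/l}$ one
has $|F|\le\|F\|/\sqrt{1-|z|^2}\lesssim\sqrt l\,\|F\|$. The same shift then
bounds the Chebyshev coefficients by a constant times
$\sqrt l\,\rho_z^{-l}\|F\|$. In either variable, truncating the series and
adjusting its constant term gives a polynomial $F^0(x)$ of degree below $n$
with
\begin{equation}\label{approx}
F^0(0)=F(0)\,,\qquad \sup_{[0,1]}|F-F^0|\lesssim\sqrt n\,\rho^{-n}\|F\|\,.
\end{equation}

\subsection{The experiment}

The events form a Poisson process in $w$ and the three angles. There is no
background or smearing, and the efficiency is a known positive Lipschitz
function of $w$. The expected spectrum is $\sqrt x\,\Lambda(x)\,\dd x$, with
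\begin{equation}\label{spec}
\Lambda=L\,\Phi(x)\,|h|^2\,,\qquad \Lambda(0)=\nu\,\Delta^{3/2}\,,
\end{equation}
where $\Phi$ is known, positive and Lipschitz. By Eq.~\eqref{unit}, $a$, $b$,
$c$ and $\Lambda/L$ are uniformly Lipschitz on $[0,1]$.

Extrapolation to $x=0$ with the phase space weight $\sqrt x$ is governed by the
Jacobi polynomial
\begin{equation}
\delta_n(x)=\frac{P^{(3/2,0)}_{n-1}(1-2x)}{d_n}\,,\qquad
d_n=\binom{n+1/2}{n-1}.
\end{equation}
It obeys $\delta_n(0)=1$ and $|\delta_n|\le1$ on $[0,1]$. Put
$\kappa_n=3d_n^2/2\sim8n^3/3\pi$ and
$\langle F\rangle=\int_0^1F\sqrt x\,\dd x$. The kernel and norm formulas for
Jacobi polynomials~\cite{Szego} state that, for every polynomial $p$ of degree
below $n$,
\begin{equation}\label{kernel}
\kappa_n\langle\delta_n\,p\rangle=p(0)\,,\qquad
\kappa_n\langle x\,\delta_n^2\rangle=\frac{3}{4n+1}\,.
\end{equation}
Thus $\kappa_n\delta_n^2\sqrt x$ is a probability density with mean $O(1/n)$,
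and for Lipschitz $F$,
\begin{equation}\label{conc}
\kappa_n\langle\delta_n^2F\rangle=F(0)+O(1/n)\,.
\end{equation}
Finally, define
\begin{equation}\label{sigman}
\sigma_n^2=\frac{V^2\kappa_n}{4\Lambda(0)}
=\frac{3V^2d_n^2}{8\nu\Delta^{3/2}}\,.
\end{equation}
Because $\nu\propto V^2{\cal F}(1)^2$, neither $\sigma_n$ nor $\sigma_*$ depends
on the unknown $\theta$. From Table~\ref{tab},
\begin{equation}\label{ratio}
\frac{\sigma_n}{\sigma_*}\sim
\begin{cases}
(2n\ln\rho_s/\ln L)^{3/2}, & x=s\,,\\
(2nK'/\ln L)^{3/2}, & x=z/\zeta\,.
\end{cases}
\end{equation}

\section{The precision limit: a bound for every method}
\label{sec:lower}

\emph{Let $\theta_0\in\U$ have $u<1$, and let ${\cal O}$ be any neighborhood of
it in $\U$. For every estimator $\hat V$ and every $k>0$,}
\begin{equation}\label{lower}
\limsup_{L\to\infty}\ \inf_{\theta\in{\cal O}}
P_\theta\big(|\hat V-V|\le k\sigma_*\big)\le\erf(k/\sqrt2)\,.
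\end{equation}
No estimator can therefore be more concentrated throughout ${\cal O}$ than a
Gaussian of width $\sigma_*$.

To prove this, take $x=s$ and deform $\theta_0$ into $\theta_t$, defined by
\begin{align}\label{family}
V_t&=V_0\,(1+t)\,,\nn\\
(a,b,c)_t&=\frac{1+t\,\delta_n(s(z))}{1+t}\,(a,b,c)\,.
\end{align}
This preserves $b_0$ and $c_0$. Let $D_n$ be the maximum of $|\delta_n|$ on the
ellipse. Bernstein's lemma on the growth of polynomials gives
$D_n\le\rho_s^{n-1}$. The norms in Eq.~\eqref{unit} grow at most by the factor
$(1+|t|D_n)/(1-|t|)$, so $\theta_t\in\U$ whenever
\begin{equation}\label{tn}
|t|\le t_n\equiv\frac{1-u}{1+uD_n}\,.
\end{equation}

The deformation multiplies the fully differential rate by $(1+t\delta_n)^2$.
The Fisher information for $t$ in the complete data set is thus independent of
$t$, and by Eq.~\eqref{conc} it equals
\begin{equation}\label{In}
I_n=4\langle\delta_n^2\Lambda\rangle
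=\frac{V_0^2}{\sigma_n^2}\,\big[1+O(1/n)\big]\,.
\end{equation}
The van Trees inequality~\cite{vT} states that the mean squared error, averaged
over a prior, is at least the inverse of the sum of the Fisher informations of
the data and of the prior. The prior $\cos^2(\pi t/2t_n)/t_n$ on $|t|\le t_n$
has information $\pi^2/t_n^2$. For all $n$ and $L$ we obtain
\begin{equation}\label{finite}
\sup_{|t|\le t_n}\frac{E_t(\hat V-V_t)^2}{V_0^2}
\ge\frac{1}{I_n+\pi^2/t_n^2}\,.
\end{equation}

Now choose
\begin{equation}\label{nminus}
n=\Big\lfloor\frac{\ln L-4\ln\ln L}{2\ln\rho_s}\Big\rfloor\,,\qquad
t=\frac{\xi\,\sigma_*}{V_0}\,,
\end{equation}
with $\xi$ fixed. Then $\sigma_n\sim\sigma_*$ and
$|t|D_n=O((\ln L)^{-1/2})$, so $\theta_t\in{\cal O}$ for large $L$. The log
likelihood ratio is
\begin{align}\label{LAN}
\ln\frac{\dd P_t}{\dd P_0}
&=2\sum_{\rm events}\ln(1+t\delta_n)
 -\big\langle(2t\delta_n+t^2\delta_n^2)\Lambda\big\rangle\nn\\
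&=\xi Z-\xi^2/2+o_P(1)\,,
\end{align}
where $Z=(2\sigma_*/V_0)(\sum\delta_n-\langle\delta_n\Lambda\rangle)$. Here we
used $|t\delta_n|\to0$ uniformly, and the fact that $t^2\sum\delta_n^2$ has mean
tending to $\xi^2/4$ and variance tending to zero. The variable $Z$ is a
centered Poisson sum whose variance tends to one and whose terms tend to zero
uniformly. It is therefore asymptotically standard normal.

Under Eq.~\eqref{LAN}, the H\'ajek--Le~Cam minimax theorem~\cite{vdVW} gives
the following. For any estimator $\hat\xi$ and any $\eta>0$, there is a finite
set of values of $\xi$ on which the smallest probability of
$|\hat\xi-\xi|\le k$ is at most $\erf(k/\sqrt2)+\eta$, for all large $L$.
Taking $\hat\xi=(\hat V-V_0)/\sigma_*$ proves Eq.~\eqref{lower}.

The family~\eqref{family} leaves the form factor ratios $R_{1,2}(w)$ unchanged,
so the bound holds even if they are known exactly. It also holds with added
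background or smearing, since such data can be simulated from the ideal data.

Equation~\eqref{finite} is informative at realistic sample sizes. The central
\BGL{122} coefficients of Ref.~\cite{BLR} have $u<0.07$. We have
$\delta_3=1-18s/5+99s^2/35$ and $|s|<18.32$ on the ellipse, so $D_3<1020$ and
$t_3>0.0128$. Suppose that $\Lambda$ is largest at threshold and that
$\nu=10^7$, which corresponds to at most about $2\times10^6$ events. Then
$I_3<4.3\times10^5$, and the worst-case error of every method exceeds $0.14\%$.
This is close to $\sigma_3/V\simeq0.15\%$ and well above
$\sigma_2/V\simeq0.09\%$.

\section{Reaching the limit: the number of coefficients}
\label{sec:fit}

We consider the following fit, in either variable $x$.
\begin{itemize}
\item[(i)] Divide $x$ into $m=\lceil(\ln L)^6\rceil$ equal bins, labeled $i$.
Divide each into the same fixed angular cells, labeled $j$. The cells must be
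fine enough that the six angular functions in $|{\cal M}|^2$ remain linearly
independent after integration over them. Record the counts $y_{ij}$.
\item[(ii)] Choose the order
\begin{equation}\label{nplus}
n=\Big\lceil\frac{\ln L+2\ln\ln L}{2\ln\rho}\Big\rceil\,.
\end{equation}
\item[(iii)] Model $X=V(a,b,c)$ by three polynomials in $x$ of degree below
$n$, with $X_c(0)=\sqrt{\zeta/2}\,X_b(0)$. Fix their signs by requiring them to
be nonnegative on $[0,1]$.
\item[(iv)] Minimize $\chi^2=\sum[y_{ij}-\mu_{ij}(X)]^2/y_{ij}$, where
$\mu_{ij}$ are the predicted counts. Quote $\hat V=\hat X_b(0)/b_0$ and its
usual linearized error $\hat\sigma$.
\end{itemize}
For $x=z/\zeta$ this is an ordinary BGL fit of order $n$, without a unitarity
constraint. The number of bins is chosen for convenience in the proof.

\emph{Uniformly on $\U_+$, the pull $(\hat V-V)/\hat\sigma$ tends to a standard
normal variable, and $\hat\sigma/\sigma_n\to1$ in probability.} By
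Eq.~\eqref{ratio}, this means
\begin{equation}\label{eff}
\frac{\hat\sigma}{\sigma_*}\to
\begin{cases}
1\,, & x=s\,,\\
(K'/\ln\rho_z)^{3/2}\simeq1.011\,, & x=z/\zeta\,.
\end{cases}
\end{equation}
The proof has three steps. It covers every order between Eq.~\eqref{nplus} and
$\ln L$, so further terms only increase the error, in proportion to $n^{3/2}$.

\subsection{The linearized error}

The expected spectrum in cell $j$ is $L\Phi\sqrt x\,h^TM_jh$, with constant real
symmetric matrices $M_j$ that sum to the identity. Each $M_j$ is positive
definite, because a nonzero ${\cal M}$ cannot vanish on an open set. By (i),
the $M_j$ span all symmetric $3\times3$ matrices.

Let $Y$ be a polynomial variation of $X$ that respects the constraint at $x=0$.
Denote the induced variations at the true point by $\dot h$,
$\dot\Lambda=2L\Phi\,h\cdot\dot h$ and $\dot V=Y_b(0)/b_0$. The constraint gives
$\dot\Lambda(0)=2\Lambda(0)\dot V/V$. Before binning in $x$, the Fisher
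information in this direction is
\begin{equation}
\I=4L\,\Big\langle\Phi\sum_j\frac{(h^TM_j\dot h)^2}{h^TM_jh}\Big\rangle\,.
\end{equation}
Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\langle\dot\Lambda^2/\Lambda\rangle\le\I\le4L\langle\Phi|\dot h|^2\rangle\,.
\end{equation}
Since the $M_j$ span,
$\sum_j(h^TM_j\dot h)^2\gtrsim{\rm Tr}(h\dot h^T+\dot hh^T)^2
\ge2|h|^2|\dot h|^2$. Equation~\eqref{h} then yields
\begin{equation}\label{coerc}
\I\gtrsim L\langle x(1-x)|Y|^2\rangle\gtrsim L\,n^{-5}\sup|Y|^2\,.
\end{equation}
The last step uses Markov's inequality, $\sup|p'|\le2(\deg p)^2\sup|p|$ on
$[0,1]$. It shows that each component of $Y$ keeps half of its maximal modulus
on an interval of length $1/4n^2$.

We now find the largest value of $\dot V/\sqrt\I$. The choice $Y=X(0)\delta_n$
has $\dot V=V$. By Eqs.~\eqref{CS} and~\eqref{conc}, it gives
$\dot V/\sqrt\I\ge\sigma_n[1-O(1/n)]$.

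For the opposite bound, note that $\dot\Lambda/L$ is linear in $Y$ with
Lipschitz coefficients. Freezing these at $x=0$ gives
$\dot\Lambda=p+O(Lx|Y|)$, where $p$ has degree below $n$. Apply
Eq.~\eqref{kernel} at order $n+1$ to $(1-x)p$, and abbreviate
$\kappa=\kappa_{n+1}$ and $\delta=\delta_{n+1}$:
\begin{equation}
\dot\Lambda(0)=\kappa\langle(1-x)\delta\dot\Lambda\rangle
+O\big(\kappa L\langle x(1-x)|\delta||Y|\rangle\big)\,.
\end{equation}
By Eq.~\eqref{CS}, the first term is at most
$\kappa\sqrt{\langle\delta^2\Lambda\rangle\I}
=\sqrt{\kappa\Lambda(0)\I}\,[1+O(1/n)]$. By Eqs.~\eqref{coerc}
and~\eqref{kernel}, the second is
$\lesssim\kappa\sqrt{L\langle x\delta^2\rangle\I}\lesssim\sqrt{\kappa L\I/n}$.
Hence $\dot V/\sqrt\I\le\sigma_n[1+O(n^{-1/2})]$.

Binning replaces the score $2h^TM_j\dot h/h^TM_jh$ by its mean in each bin. The
score is linear in $Y$, with coefficients that are H\"older continuous of
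exponent $1/2$. Within a bin it varies by
$\lesssim(m^{-1/2}+n^2/m)\sup|Y|$. The information lost is its variance within
the bins, weighted by the counts. By Eq.~\eqref{coerc} this is
$\lesssim n^5\I/m=o(\I)$.

Let $J$ be the derivative of $\mu$ at the true point, and equip vectors of
counts with the norm $\|v\|_\mu^2=\sum v_{ij}^2/\mu_{ij}$. We have shown that
$\|JY\|_\mu^2\sim\I$ uniformly in $Y$, and therefore
\begin{equation}\label{sfit}
\sigma_{\rm fit}\equiv\max_Y\frac{\dot V}{\|JY\|_\mu}\sim\sigma_n\,.
\end{equation}

\subsection{The global minimum}

We write $\Ot$ for a bound that holds up to a power of $\ln L$, with probability
tending to one. Let $X^0$ be the approximation~\eqref{approx} to the true $X$.
Equation~\eqref{nplus} gives $\sup|X-X^0|=o(L^{-1/2})$. Thus $X^0$ is allowed in
(iii), has the true value of $V$, and satisfies
\begin{equation}\label{nobias}
\|\mu(X)-\mu(X^0)\|_\mu\to0\,.
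\end{equation}
There are $\Ot(1)$ bins, with $L/\mu_{ij}=\Ot(1)$ and
$y_{ij}-\mu_{ij}=\Ot(L^{1/2})$. It follows that
$\chi^2(\hat X)\le\chi^2(X^0)=\Ot(1)$, and so
$\mu_{ij}(\hat X)-\mu_{ij}(X^0)=\Ot(L^{1/2})$.

Since the $M_j$ span, fixed combinations of cells isolate the square of each
component of $h$. For each form factor, the polynomial $Q=\hat X^2-(X^0)^2$
therefore has a positively weighted mean of size $\Ot(L^{-1/2})$ in every bin.
It takes that value somewhere in the bin. As $m\gg n^2$, Markov's inequality
gives $\sup|Q|=\Ot(L^{-1/2})$. Since $\hat X\ge0$ and $X^0\gtrsim1$,
\begin{equation}\label{consist}
\sup|\hat X-X^0|=\Ot(L^{-1/2})\,.
\end{equation}
In particular, the sign constraints are inactive at the minimum.

\subsection{The pull}

The counts $\mu$ are quadratic in $X$, so Eq.~\eqref{consist} implies
\begin{align}\label{lin}
\mu(\hat X)&=\mu(X^0)+J(\hat X-X^0)+\Ot(1)\,,\nn\\
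J_{\hat X}Y&=JY+\Ot(L^{1/2})\sup|Y|\,,
\end{align}
where $J_{\hat X}$ is the derivative at the minimum. Also
$y_{ij}/\mu_{ij}=1+\Ot(L^{-1/2})$, and Eq.~\eqref{coerc} gives
$\sup|Y|=\Ot(L^{-1/2})\|JY\|_\mu$. These estimates show that
$\hat\sigma/\sigma_{\rm fit}\to1$. They also turn the stationarity condition of
$\chi^2$ into
\begin{equation}
\big(y-\mu(X^0)-J(\hat X-X^0),\,JY\big)_\mu=\Ot(L^{-1/2})\,\|JY\|_\mu
\end{equation}
for all $Y$. By Eq.~\eqref{nobias}, $J(\hat X-X^0)$ is then the orthogonal
projection of $y-\mu(X)$ onto the range of $J$, up to a vector whose norm tends
to zero.

By the definition~\eqref{sfit}, $\dot V=\sigma_{\rm fit}(e,JY)_\mu$ for a
nonrandom unit vector $e$ in that range. Hence
\begin{equation}
(\hat V-V)/\sigma_{\rm fit}=\big(e,\,y-\mu(X)\big)_\mu+o_P(1)\,.
\end{equation}
The first term on the right has mean zero and variance one. Its cumulant of
order $l\ge3$ is at most $(\min\mu_{ij})^{1-l/2}$ in modulus, which tends to
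zero. This completes the proof.

\section{Comparison with data-driven truncation}
\label{sec:select}

A selection rule may seem to evade Eq.~\eqref{lower} by stopping early when the
data allow it. \emph{Suppose that a procedure quotes
$\hat\sigma\le\alpha\sigma_*$ with probability tending to one at a single point
$\theta_0$ with $u<1$. Then, in every neighborhood ${\cal O}$ of that point,}
\begin{equation}\label{cover}
\limsup_{L\to\infty}\ \inf_{\theta\in{\cal O}}
P_\theta\big(|\hat V-V|\le k\hat\sigma\big)\le\erf(\alpha k/\sqrt2)\,.
\end{equation}
Indeed, the limiting likelihood ratio in Eq.~\eqref{LAN} has mean one. An event
whose probability vanishes at $\theta_0$ therefore also has vanishing
probability at each fixed $\xi$. So $\hat\sigma\le\alpha\sigma_*$ persists on the
finite set used in Sec.~\ref{sec:lower}, and Eq.~\eqref{cover} follows.

To apply this to BGL fits, take $\theta_0\in\U_+$ in the smallest model,
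\BGL{111}. The last two steps of Sec.~\ref{sec:fit} then hold with $X^0=X$ for
every model nested in a fit of order $n\le\ln L$, with remainders uniform over
these models. Removing parameters can only lower $\sigma_{\rm fit}$. Consider a
rule that selects among models of order at most $\lambda\ln L/2K'$, with
$\lambda<1$, and quotes the error of the selected fit. By Eqs.~\eqref{ratio}
and~\eqref{sfit}, it obeys Eq.~\eqref{cover} with $\alpha=\lambda^{3/2}$, so it
undercovers. Since $2K'\simeq8.539$ and $2\ln\rho_z\simeq8.476$, this and
Eq.~\eqref{nplus} prove Eq.~\eqref{window}.

For bounded orders the failure is more severe. Set $\xi=1/\ln L$ in
Eq.~\eqref{nminus}. The likelihood ratio tends to one, so the probabilities of
any event at $\theta_t$ and at $\theta_0$ differ by $o(1)$. Yet
\begin{equation}
V_t-V_0\propto\sqrt{\ln L/L}\,,
\end{equation}
while every fit of fixed order has $\hat V-V_0$ and $\hat\sigma$ of size
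$L^{-1/2}$. At $\theta_t$ its pull diverges. Selection from a fixed list of
models thus has worst-case coverage tending to zero. The same holds for
averaging over a fixed list, even if the spread of the fits is added to the
error.

The test of Ref.~\cite{BLR} also fails without a cap on the order. Start it at
\BGL{111}. By the projection formula of Sec.~\ref{sec:fit}, the three values of
$\Delta\chi^2$ at $\theta_0$ are asymptotically squares of jointly Gaussian
standard variables. By \v Sid\'ak's inequality~\cite{Sidak}, the probability
that all three are below one is at least the product of the separate
probabilities, $0.68^3>0.31$. The test then stops at once. For large $L$ it
therefore misses $V_t$ in more than $30\%$ of experiments, at any fixed number
of quoted standard deviations.

These are statements about large samples, and they do not contradict the toy
results of Refs.~\cite{BLR,PB}. They identify the form factors,
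Eq.~\eqref{family}, on which coverage needs to be tested.

\section{Weighted counts and nonzero recoil}
\label{sec:count}

\subsection{The recoil spectrum suffices}

The limit can also be reached without a fit or any angular information. Take
$x=s$ and define
\begin{equation}\label{T}
T_n=\frac{\kappa_n}{L\,S(0)}\sum_{\rm events}\frac{\delta_n(s)}{\Phi(s)}\,,
\qquad \hat V=\sqrt{\max(T_n,0)}\,.
\end{equation}
Its mean is $E\,T_n=V^2\kappa_n\langle\delta_nS\rangle/S(0)$. In the expansion
$S=\sum S_l\cos l\psi$, the terms with $l<n$ are reproduced exactly by
Eq.~\eqref{kernel}. For the others, the Cauchy--Schwarz inequality gives
$\kappa_n|\langle\delta_n\cos l\psi\rangle|\le\sqrt{2\kappa_n/3}=d_n$. With
Eqs.~\eqref{H1} and~\eqref{cheb}, we find on all of $\U$ and for all $L$ that
\begin{equation}\label{bias}
\Big|\frac{E\,T_n}{V^2}-1\Big|
\le\frac{2(1+\gamma)(d_n+1)}{(1-\zeta)\,S(0)}\,
\frac{\rho_s^{-n}}{1-1/\rho_s}\,.
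\end{equation}
By Eq.~\eqref{conc}, the variance is
\begin{equation}
\frac{V^2\kappa_n^2}{L\,S(0)^2}\,\langle\delta_n^2S/\Phi\rangle
=4V^2\sigma_n^2\,\big[1+O(1/n)\big]\,.
\end{equation}
For the order~\eqref{nplus}, the bias is negligible compared with the standard
deviation. So is the weight of each event, which is $\lesssim\kappa_n/L$.
\emph{Hence $(\hat V-V)/\sigma_*$ tends to a standard normal variable, uniformly
on all of $\U$.} This shows that Eq.~\eqref{lower} is sharp, with no assumption
on the signs of the form factors.

The inputs of Ref.~\cite{GK} give $P_g(0)\simeq0.064$ and $b_0\simeq0.013$. For
$n=7$, Eq.~\eqref{bias} then limits the relative bias of $T_n$ to
$2\times10^{-4}$. This guarantee needs more terms than the example in
Sec.~\ref{sec:lower}, and $d_7/d_3\simeq3.4$ indicates the gap between our two
bounds at such sample sizes.

\subsection{Lattice input at nonzero recoil}

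Lattice calculations now extend beyond zero recoil~\cite{FNAL}. Suppose that the
three form factors are also known exactly at finitely many distinct points
$0<z_j<\zeta$, $j\ge1$, and restrict $\U$ accordingly. Let ${\cal R}_j>0$ be the
expected number of events per unit $z$ at $z_j$. \emph{Then Eq.~\eqref{lower}
holds and is attained, with $\sigma_*$ replaced by $\sigma_{**}$, where}
\begin{equation}\label{nonzero}
\frac{V^2}{\sigma_{**}^2}=\frac{8\pi K'}{\ln L}
\sum_{j\ge1}{\cal R}_j\sqrt{z_j(\zeta-z_j)(1-\zeta z_j)}\,.
\end{equation}

For the proof, let $p_l(s)$ be the orthonormal polynomials for
$\langle\cdot\rangle$. Put $s_0=0$, $s_j=s(z_j)$,
$G_j(s)=\sum_{l<n}p_l(s_j)p_l(s)$ and $g_j=G_j(s_j)$. Then $g_0=\kappa_n$ and
$p_n(0)=O(n)$. For $j\ge1$, Darboux's asymptotic formula~\cite{Szego} gives
\begin{equation}\label{darboux}
p_n(s_j)=O(1)\,,\qquad g_j\sim\frac{n}{\pi s_j\sqrt{1-s_j}}\,.
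\end{equation}
By the Christoffel--Darboux identity, $(s-s_j)G_j$ is then a combination of
$p_n$ and $p_{n-1}$ with bounded coefficients. It follows that
$\langle(s-s_j)^2G_j^2\rangle=O(1)$, that $G_j(0)=O(n)$, and that
$G_j(s_i)=O(1)$ for the other $i\ge1$. Together with Eq.~\eqref{kernel} and
$\langle G_iG_j\rangle=G_j(s_i)$, this shows that $e_j=G_j/\sqrt{g_j}$ satisfies
\begin{equation}\label{diag}
\langle e_iFe_j\rangle\to
\begin{cases}F(s_j)\,, & i=j\,,\\ 0\,, & i\ne j\,,\end{cases}
\end{equation}
for every Lipschitz $F$ and all $i,j\ge0$.

For the lower bound, replace $\delta_n$ in Eq.~\eqref{family} by the combination
$\delta$ of the $e_j$ that equals one at every $s_j$. This preserves all the
lattice input. By Eq.~\eqref{diag} with $F=1$, its coefficients are
$g_j^{-1/2}+o(n^{-1/2})$. The Fisher information is therefore
\begin{equation}\label{Ibulk}
4\langle\delta^2\Lambda\rangle\sim4\sum_{j\ge1}\frac{\Lambda(s_j)}{g_j}
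\sim\frac{V^2}{\sigma_{**}^2}\,,
\end{equation}
where the last step uses Eqs.~\eqref{jac}, \eqref{nminus} and~\eqref{darboux}.
Markov's inequality gives
$\sup_{[0,1]}\delta^2\lesssim n^3\langle\delta^2\rangle\lesssim n^2$. For
$t=\xi\sigma_{**}/V_0$, the maximum of $|t\delta|$ on the ellipse is then again
$O((\ln L)^{-1/2})$. The argument from Eq.~\eqref{LAN} onward applies unchanged.

For the upper bound, use the order~\eqref{nplus}. For each $j\ge1$, form the
count~\eqref{T} with $\kappa_n\delta_n/S(0)$ replaced by $G_j/S(z_j)$. As in
Eq.~\eqref{bias}, it estimates $V^2$ with a negligible bias
$\lesssim\sqrt n\,\rho_s^{-n}$. By Eq.~\eqref{diag}, these counts are
asymptotically uncorrelated, with variances $V^4g_j/\Lambda(s_j)$. The ratios of
these variances are known from the lattice input, so we may form the
inverse-variance average. Its event weights are $\Ot(1/L)$, and it is
asymptotically normal. By Eq.~\eqref{Ibulk}, its square root estimates $V$ with
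error $\sigma_{**}$.

\section{Conclusions}

We determined the best precision on $|V_{cb}|$ that analyticity and unitarity
allow in a large $B\to D^*\ell\nu$ sample. It is given by Eq.~\eqref{main} for
normalization at zero recoil, and by Eq.~\eqref{nonzero} with further lattice
points. In the first case, a BGL fit with $N\simeq3(\ln L)/8.5$ parameters has
correct coverage and an error $1.1\%$ above the limit. To leading order, this
number is fixed by the luminosity and the meson masses. The quality of the fit
cannot justify a smaller number, because form factors that the data cannot
distinguish from a low-order polynomial can shift $|V_{cb}|$ by many times the
error of the low-order fit.

The sharp constants are asymptotic, and they are approached only
logarithmically. At present luminosities the statements that apply directly are
Eqs.~\eqref{finite} and~\eqref{bias}. We have not refitted any data. The
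attainability proofs assume an ideal detector and exact lattice input, so
experimental systematics and lattice errors must be added. We have also adopted
the standard BGL analyticity domain, which neglects subthreshold
cuts~\cite{Gubernari}. The natural next steps are to include detector resolution
and to find the subleading terms in the optimal order.

\begin{thebibliography}{99}
\bibitem{Belle17} A.~Abdesselam {\it et al.} (Belle), arXiv:1702.01521.
\bibitem{BGS} D.~Bigi, P.~Gambino and S.~Schacht, Phys.\ Lett.\ B {\bf 769}, 441
(2017), arXiv:1703.06124.
\bibitem{GK} B.~Grinstein and A.~Kobach, Phys.\ Lett.\ B {\bf 771}, 359 (2017),
arXiv:1703.08170, Eqs.~(7)--(21) and Table~I.
\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Nucl.\ Phys.\ B
{\bf 461}, 493 (1996); Phys.\ Rev.\ D {\bf 56}, 6895 (1997).
\bibitem{BLR} F.~U.~Bernlochner, Z.~Ligeti and D.~J.~Robinson, Phys.\ Rev.\ D
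{\bf 100}, 013005 (2019), arXiv:1902.09553.
\bibitem{BelleII} Belle~II Collaboration, arXiv:2310.01170.
\bibitem{GJS} P.~Gambino, M.~Jung and S.~Schacht, Phys.\ Lett.\ B {\bf 795}, 386
(2019), arXiv:1905.08209.
\bibitem{SGM} D.~Simons, E.~Gustafson and Y.~Meurice, Phys.\ Rev.\ D {\bf 109},
033003 (2024), arXiv:2304.13045.
\bibitem{PB} E.~Persson and F.~Bernlochner, arXiv:2412.07286.
\bibitem{BIC} {\it Measurement of hadronic form factors and New Physics Wilson
coefficients in $B^0\to D^{*-}\mu^+\nu_\mu$ decays}, arXiv:2612.24794.
\bibitem{MSV} G.~Martinelli, S.~Simula and L.~Vittorio, arXiv:2109.15248.
\bibitem{FJT} J.~M.~Flynn, A.~J\"uttner and J.~T.~Tsang, arXiv:2303.11285.
\bibitem{BHJ} M.~Bordone, O.~Heald and A.~J\"uttner, arXiv:2606.23410.
\bibitem{Donoho} D.~L.~Donoho, Ann.\ Statist.\ {\bf 22}, 238 (1994).
\bibitem{Low} M.~G.~Low, Ann.\ Statist.\ {\bf 25}, 2547 (1997).
\bibitem{LP} H.~Leeb and B.~M.~P\"otscher, Econometric Theory {\bf 21}, 21
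(2005).
\bibitem{AK} T.~B.~Armstrong and M.~Koles\'ar, arXiv:1511.06028.
\bibitem{GL} G.~K.~Golubev and B.~Y.~Levit, {\it Asymptotically efficient
estimation for analytic distributions}, Math.\ Methods Statist.\ {\bf 5} (1996).
\bibitem{AL} L.~M.~Artiles and B.~Y.~Levit, {\it Adaptive estimation of analytic
functions on an interval}, Math.\ Methods Statist.\ {\bf 12} (2003).
\bibitem{CDC} R.~E.~Cutkosky and B.~B.~Deo, Phys.\ Rev.\ {\bf 174}, 1859 (1968);
S.~Ciulli, Nuovo Cim.\ A {\bf 61}, 787 (1969).
\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.\ (AMS, 1975),
Secs.~3.2, 4.3 and 4.5, and Theorems~7.32.1 and 8.21.8.
\bibitem{vT} R.~D.~Gill and B.~Y.~Levit, Bernoulli {\bf 1}, 59 (1995).
\bibitem{vdVW} A.~W.~van der Vaart and J.~A.~Wellner, {\it Weak Convergence and
Empirical Processes} (Springer, 1996), Theorem~3.11.5.
\bibitem{Sidak} Z.~\v Sid\'ak, J.\ Amer.\ Statist.\ Assoc.\ {\bf 62}, 626 (1967).
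\bibitem{FNAL} A.~Bazavov {\it et al.} (Fermilab Lattice and MILC), Eur.\ Phys.\
J.\ C {\bf 82}, 1141 (2022), arXiv:2105.14019.
\bibitem{Gubernari} N.~Gubernari, arXiv:2605.26213.
\end{thebibliography}

\end{document}
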